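# The sharp core-size threshold for the three-dimensional random vortex method

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ Brownian vortex particles in $\mathbb R^3$ with untruncated vortex stretching and core size $\varepsilon\to0$. On any time interval on which the Navier–Stokes solution is smooth, we prove that all particles converge uniformly to their mean-field limits if and only if $N\varepsilon/\log N\to\infty$. The cores may therefore be far smaller than the interparticle distance $N^{-1/3}$, but they cannot be removed. The pathwise error of a particle is $O(\varepsilon^m+(N\varepsilon)^{-1/2})$ for cores of order $m$, up to logarithms in a narrow window around $\varepsilon=N^{-1/3}$. The term $(N\varepsilon)^{-1/2}$ is optimal.

## 1. Introduction

### 1.1 The method

Let $u$ solve the unforced incompressible Navier–Stokes equations on $[0,T]\times\mathbb R^3$. By scaling we take the viscosity to be 1. The vorticity $\omega=\operatorname{curl}u$ satisfies
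$$\partial_t\omega+(u\cdot\nabla)\omega=(\nabla u)\omega+\Delta\omega,\qquad u=K*\omega,\qquad K(x)\alpha=-\frac{x\times\alpha}{4\pi|x|^3}.$$
We assume that $u\in C([0,T];H^s)$ for all $s$ and that $0\ne\omega_0\in L^1$. There is no smallness assumption: $T$ is any time before a possible blow-up.

Write $P_a=e^{a\Delta}$, with kernel $G_a$. Fix an even $m\ge2$ and a real polynomial $Q$ with $Q(z)e^z=1+O(z^{m/2})$. The core of order $m$ is $\varphi_\varepsilon=Q(\varepsilon^2\Delta)G_{\varepsilon^2}$. The Gaussian core corresponds to $Q=1$, $m=2$. Put $K_\varepsilon=\varphi_\varepsilon*K$ and $K_0=K$.

Let $X_i(0)$ be independent with density $\rho_0=|\omega_0|/\|\omega_0\|_1$, and let $h_i=(\omega_0/\rho_0)(X_i(0))$. With independent Brownian motions $B_i$, the random vortex method is
$$dX_i=u_i(X_i)\,dt+\sqrt2\,dB_i,\qquad \dot\Phi_i=\nabla u_i(X_i)\Phi_i,\qquad \Phi_i(0)=I,\tag{1.1}$$
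$$u_i(x)=\frac1N\sum_{j\ne i}K_\varepsilon(x-X_j)\alpha_j,\qquad \alpha_j=\Phi_jh_j .$$
The equations for the strengths $\alpha_i$ are quadratic. So (1.1) is a priori defined only until explosion, or until collision if $\varepsilon=0$. The computed fields are $\omega^N=\frac1N\sum_j\alpha_j\delta_{X_j}$ and $u^N=K_\varepsilon*\omega^N$.

Let $(\bar X_i,\bar\Phi_i)$ solve (1.1) with $u$ in place of $u_i$ and with the same data and noise. Put $\bar\alpha_i=\bar\Phi_ih_i$. These are independent copies of the nonlinear process of [F1, F2]. Define
$$\mathcal E_i(t)=\sup_{s\le t}\big(|X_i(s)-\bar X_i(s)|+|\Phi_i(s)-\bar\Phi_i(s)|\big),$$
with $\mathcal E_i(t)=\infty$ if (1.1) has ceased to exist by time $t$.

### 1.2 Previous results

The method goes back to Chorin [C]. In two dimensions there is no stretching. There Long [L1] proved nearly optimal rates, and propagation of chaos holds even for $\varepsilon=0$ [O, FHM, JW].

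In three dimensions the following is known.

- Esposito and Pulvirenti [EP], Fontbona [F1] and Philipowski [P] proved convergence of regularized systems.
- Fontbona [F2] obtained a pathwise rate for (1.1) with truncated stretching, for small time or small data. The core size is $\varepsilon\asymp(\log N)^{-1/9}$, and the error is $(\log N)^{-m/9}$ for smooth data. That paper also allows forcing and rough data, which we do not treat.
- Long's report [L2] treats a three-dimensional scheme. I could not consult its text. As I recall it, it uses lattice initial data and gives an error $\varepsilon^m+(N\varepsilon)^{-1/2}\log N$ for $\varepsilon=N^{-\beta}$ with $\beta<1/5$. I claim no novelty for the form of the upper bound in that range.
- Qian, Qiu and Zhang [QQZ] study an untruncated system at fixed regularization and for short time.
- Giovagnini and Crisan [GC] treat the regularized Navier–Stokes-$\alpha$ model with $\varepsilon=N^{-\beta}$, $\beta<1/3$.

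These results concern overlapping cores, $\varepsilon\gg N^{-1/3}$. For inviscid flow with lattice initial data, cores are not needed at all [CGH]. That argument uses the lattice structure, which Brownian motion destroys.

### 1.3 Results

**Theorem A (threshold).** *Let $0\le\varepsilon=\varepsilon_N\to0$. Then $\max_{i\le N}\mathcal E_i(T)\to0$ in probability if and only if*
$$N\varepsilon/\log N\to\infty.\tag{1.2}$$

This follows from the next two theorems. Put
$$\lambda=\log\frac1\varepsilon,\qquad \ell=N^{-1/3}\log N,$$
$$\delta=\varepsilon^m+(N\varepsilon)^{-1/2}+\mathbf 1_{\varepsilon<\ell}\,\ell\log N,\qquad \gamma=\sqrt\delta+\delta\sqrt\lambda .$$
The last term in $\delta$ matters only when $N^{-1/3}(\log N)^{-4}<\varepsilon<N^{-1/3}\log N$. Under (1.2), $\gamma\to0$.

**Theorem B (rate).** *Assume $\varepsilon\to0$ and (1.2), and fix $p\ge24$. For large $N$ there are events $\Omega_N$ with $\mathbb P(\Omega_N^c)\le C\gamma^p$ on which (1.1) does not explode in $[0,T]$, and*
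$$\big\|\mathbf 1_{\Omega_N}\mathcal E_1(T)\big\|_{L^p}\le C\delta,\qquad \big\|\mathbf 1_{\Omega_N}\max_i\mathcal E_i(T)\big\|_{L^p}\le C\gamma,$$
$$\sup_{t\le T}\mathbb E\big[\mathbf 1_{\Omega_N}\|u^N(t)-u(t)\|_{L^2(\mathbb R^3)}^2\big]\le C\delta^2 .$$
*If $\delta=O((N\varepsilon)^{-1/2})$, then for some $c>0$,*
$$\liminf_N\mathbb P\big(\mathcal E_1(T)\ge c(N\varepsilon)^{-1/2}\big)>0.$$

For example, $\varepsilon=N^{-1/(2m+1)}$ gives the rate $N^{-m/(2m+1)}$. This approaches the Monte Carlo rate as $m$ grows.

**Theorem C (failure).** *Assume $0\le\varepsilon\le C_1\log N/N$. There is $\eta>0$ such that, with probability tending to one, $\max_i|\alpha_i(t)-h_i|$ reaches $\eta$ before time $N^{-0.98}$ and before any explosion or collision.*

Since $|\bar\alpha_i(t)-h_i|\le Ct$, Theorem C applied along a subsequence gives the necessity in Theorem A. It concerns convergence uniformly in $i$. We do not decide whether some averaged convergence survives below the threshold.

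### 1.4 Ideas

For $\varepsilon\ll N^{-1/3}$, the field $\nabla u^N$ is not a good instantaneous approximation of $\nabla u$. We control its time integral along particle paths. Heuristically, a particle has about $N\varepsilon$ encounters at distance $\varepsilon$, and each changes its strength by a centred amount of order $1/(N\varepsilon)$. This predicts both the rate and the threshold.

We make the time averaging rigorous with the Itô–Tanaka trick, as used in [FGP] and, for Brownian particles, in [HR]. It produces singular two- and three-particle sums. We bound these by removing the interaction from $O(\log N)$ particles at a time, a quantitative form of the partial Girsanov transform of [JTT]. At large scales we combine a mild formulation, as in [FOS], with Calderón–Zygmund stability, as in [BM].

## 2. Preliminaries

In Sections 2–6 the hypotheses of Theorem B hold and $N$ is large. Constants depend only on $u,T,Q,p$. We write $X_{ij}=X_i-X_j$ and $\mu_t=\frac1N\sum_j\delta_{X_j(t)}$. The norm of $L^q(\mathbb R^3)$ is $\|\cdot\|_q$, and that of $L^q(\Omega)$ is $\|\cdot\|_{L^q}$.

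**Scales.** In the *dense* case $\varepsilon\ge\ell$, put $r=\varepsilon$. In the *sparse* case $\varepsilon<\ell$, put $r=\max(\ell,(N\varepsilon)^{-2})$. In both cases $r\to0$ and
$$r\ge\max(\varepsilon,\ell,c\delta^4),\qquad \kappa:=(Nr)^{-1/2}\le\min(\delta,N^{-1/3}),\qquad\lambda\le\log N.\tag{2.1}$$
In the sparse case we also have $r\log N\le\delta$ and $\lambda\ge\frac14\log N$.

**Splitting the kernel.** Put $K^{\rm near}=(I-P_{r^2})^2K_\varepsilon$ in the sparse case. In the dense case put $K^{\rm near}=0$; all near quantities below are then zero. Let $K^{\rm far}=K_\varepsilon-K^{\rm near}$.

With $a_0=r^2/3$ we can write $K^{\rm far}=P_{2a_0}\psi*K$, where $\psi$ is radial and $\|\psi\|_1\le C$. In particular $K^{\rm far}(0)=0$. The formula $K*{}=\int_0^\infty\operatorname{curl}P_a\,da$ and Plancherel's theorem give, respectively,
$$|\nabla^nP_bK^{\rm far}(x)|\le C(|x|+r+\sqrt b)^{-2-n},\qquad \|K^{\rm far}*\omega-u\|_{H^3}\le C\delta.\tag{2.2}$$

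Define correctors, which map vectors to matrices as $\nabla K$ does:
$$\Gamma^{\rm far}=\frac12\int_0^1P_b\nabla K^{\rm far}\,db,\qquad \Gamma^{\rm near}\alpha=\frac12\nabla\int_0^{r^2}\!\!\int_0^{r^2}\nabla P_{a+b}\varphi_\varepsilon\times\alpha\,da\,db .$$
Since $-\Delta K_\varepsilon\alpha=\nabla\varphi_\varepsilon\times\alpha$,
$$2\Delta\Gamma^{\rm near}=-\nabla K^{\rm near},\qquad 2\Delta\Gamma^{\rm far}=(P_1-I)\nabla K^{\rm far}.\tag{2.3}$$

For $n=1,2,3$ put $g_n=0$ in the dense case, and in the sparse case put
$$g_n(x)=\int_{\varepsilon^2}^{3r^2}a^{(1-n)/2}G_{2a}(x)\,da\le C(|x|+\varepsilon)^{-n}.$$
From $|\nabla^nP_b\varphi_\varepsilon|\le C(b+\varepsilon^2)^{-n/2}G_{2(b+\varepsilon^2)}$ and (2.2) we get
$$\begin{gathered}|\Gamma^{\rm near}|\le Cg_1,\qquad |\nabla\Gamma^{\rm near}|+|K^{\rm near}|\le Cg_2,\qquad|\nabla K^{\rm near}|\le Cg_3,\\ |\nabla\Gamma^{\rm far}|\le C(|x|+r)^{-2}.\end{gathered}\tag{2.4}$$

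**Gaussian bounds.** The transition density of $\bar X_i$ over a time $s$ is at most $CG_{2s}$. Hence the density $\rho_t$ of $\bar X_i(t)$ is bounded.

Given $t$ and a vector field $f$, let $f_s$, $s\le t$, solve
$$\partial_sf_s+\Delta f_s+(u\cdot\nabla)f_s+(\nabla u)^{\mathsf T}f_s=0,\qquad f_t=f.$$
If $f=\phi\,G_a(x-\cdot)$ with $\phi\in C_b^\infty$, then, with $b=a+t-s$,
$$|f_s|\le C_\phi G_{2b}(x-\cdot),\qquad|\nabla f_s|\le C_\phi(1+b^{-1/2})G_{2b}(x-\cdot).\tag{2.5}$$
These standard bounds follow by iterating Duhamel's formula, using $G_s+\sqrt s|\nabla G_s|\le CG_{2s}$ and the boundedness of $u$ and $\nabla u$.

**Khasminskii's lemma.** Let $Z\ge0$ be adapted, and suppose $\mathbb E[\int_s^TZ\,|\,\mathcal F_s]\le b$ for all $s$. Then $\mathbb E(\int_0^TZ)^n\le n!\,b^{n-1}\,\mathbb E\int_0^TZ$ for $n\ge1$, and so
$$\mathbb E\exp\Big(\frac1{2b}\int_0^TZ\Big)\le1+\frac1b\,\mathbb E\int_0^TZ\le2.\tag{2.6}$$

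## 3. Close encounters

For any $N$ paths define
$$A_{n,i}=\frac1N\sum_{j\ne i}g_n(X_{ij}),\qquad U_i=\frac1{N^2}\sum_{j\ne i}\int_0^T\frac{dt}{(|X_{ij}|+\varepsilon)^4},$$
$$\mathcal T_i=\frac1N\sum_{j\ne i}\sum_{n=1}^2g_n(X_{ij})(A_{4-n,i}+A_{4-n,j}).$$
Note that $\mathcal T_i\ge A_{2,i}^2+A_{1,i}A_{3,i}$. Partition $[0,T]$ into equal *blocks* $I$ of length between $r^2/(2\log N)$ and $r^2/\log N$.

Write $F\prec b$ if $\|F\|_{L^k}\le Cb$ for $k=\lceil\log N\rceil$. This implies $\mathbb P(F>Ce^yb)\le N^{-y}$ for $y>0$. Conversely, $F\prec b$ holds if $\mathbb P(F>Cn^3b)\le3N^{-n}$ for all integers $n\ge1$.

### 3.1 Independent particles

In this subsection all quantities are evaluated on the paths $\bar X_i$. Put
$$w(a)=\frac1{Na^{3/2}}+\frac{\log N}{N(a+N^{-4/5})^{3/2}},\qquad\Lambda_t=\sup_{s\le t}\ \sup_{a\ge N^{-2}}\frac{\|P_a\mu_s\|_\infty}{1+w(a)}.$$

**Lemma 1.** *For all integers $n\ge1$, $\mathbb P(\Lambda_T>Cn)\le N^{-n}$.*

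*Proof.* Since $\Lambda_T\le N$, we may assume $n\le N$. At a fixed time, the probability that some ball of radius $2b$ contains more than $M$ particles is at most
$$N\binom NM(Cb^3)^M\le N(C'Nb^3/M)^M .$$
To see this, centre a ball of radius $4b$ at one of the particles.

Take $M=\lceil C''n\rceil$ if $b\le N^{-2/5}$, and $M=\lceil C''n(Nb^3+\log N)\rceil$ otherwise. For large $C''$ the bound is at most $N^{-n-20}$. Take a union over dyadic $b\in[N^{-1},2]$ and over a time grid of mesh $N^{-10}$. Outside an event of probability $e^{-N^7}$, no particle moves more than $1/N$ within a grid interval. So at all times every ball of radius $b$ contains at most $M$ particles.

For $a\le1$, sum $G_a$ over cubes of side $\sqrt a$. For $a>1$ the claim is trivial. ∎

**Lemma 2.** *Uniformly in $i$ and $t$, we have $P_{r^2}\mu_t(X_i(t))\prec1$ and $U_i\prec(N\varepsilon)^{-1}$. In the sparse case, for every block $I$,*
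$$A_{1,i}(t)\prec\delta^{3/2},\qquad\int_IA_{2,i}\prec\delta|I|,\qquad\int_0^TA_{3,i}\prec\lambda^2,\qquad\int_0^T\mathcal T_i\prec\delta^2 .$$

*Proof.* The first bound follows from Lemma 1, since $w(r^2)\le C$.

For $U_i$, condition on the path $\bar X_i$. The integrals $Z_j$ in its definition are then independent, with mean at most $C/\varepsilon$. They satisfy (2.6) with
$$b=C\int_0^\infty\min(\varepsilon^{-4},\varepsilon^{-1}s^{-3/2})\,ds=C'\varepsilon^{-2}.$$
Hence $\mathbb E\exp(c\varepsilon^2\sum_jZ_j)\le e^{CN\varepsilon}$. Since $\log N\le N\varepsilon$, this gives $U_i\prec(N\varepsilon)^{-1}$.

Now consider the sparse case. Put
$$D_n(s)=\int_{\varepsilon^2}^{3r^2}a^{(1-n)/2}w(a+s)\,da,\qquad H_n(s)=\int_{\varepsilon^2}^{3r^2}a^{(1-n)/2}da+D_n(s),$$
$$J=\frac1{N\varepsilon}+\frac{\log^2N}{N(\varepsilon+N^{-2/5})}.$$
For $n=1,2,3$, the constant part of $H_n$ is at most $Cr^2$, $Cr$ and $C\log N$ respectively. Direct integration gives
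$$D_1\le CJ,\qquad\int_0^TD_3\le CJ,\qquad\int_0^T(D_1+D_2)\le\frac{C\log^2N}N .$$
Moreover $J\le C(N\varepsilon)^{-3/4}$, $J^2\log N\le C(N\varepsilon)^{-1}$ and $r^3\ge(\log N)^3/N$. By Cauchy–Schwarz, $H_2^2\le H_1H_3$. Therefore
$$\begin{gathered}H_1(0)\le C\delta^{3/2},\qquad\int_0^{|I|}H_2\le Cr|I|,\qquad\int_0^TH_3\le C\log N,\\ \int_0^T(H_1H_3+H_2^2)\le C(r^2\log N+J^2)\le\frac{C\delta^2}{\log N}.\end{gathered}\tag{3.1}$$
In particular $A_{1,i}\le\Lambda_TH_1(0)\prec\delta^{3/2}$.

The terms of $\mathcal T_i$ that involve only two distinct particles have time integral at most $CU_i$. Let $\mathcal T_i'$ be the sum of the remaining terms. For distinct $i,j,k$, the increments of $(X_{ij},X_{jk})$ over a time $s$ have conditional density at most $CG_{6s}\otimes G_{6s}$. The same holds for $(X_{ij},X_{ik})$. Summing first over $k$ and then over $j$ gives
$$\mathbb E[\mathcal T_i'(t+s)\,|\,\mathcal F_t]\le C\Lambda_t^2\,(H_1H_3+H_2^2)(s).$$
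Similarly, $\mathbb E[A_{n,i}(t+s)\,|\,\mathcal F_t]\le C\Lambda_tH_n(s)$.

Apply (2.6) to $Z_t=\mathcal T_i'(t)\mathbf 1_{\Lambda_t\le Cn}$. By (3.1) we may take $b=Cn^2\delta^2/\log N$. Together with Lemma 1 this gives
$$\mathbb P\Big(\int_0^T\mathcal T_i'>Cn^3\delta^2\Big)\le3N^{-n}.$$
The same argument gives $\int_IA_{2,i}\prec r|I|\log N\le\delta|I|$ and $\int_0^TA_{3,i}\prec\log^2N\le C\lambda^2$. ∎

### 3.2 Transfer to the interacting system

Let $v_i=u_i(X_i)-u(X_i)$, and define
$$\sigma_0=T\wedge\inf\Big\{t:\ \max_i|\Phi_i-\bar\Phi_i|\ge1\ \text{ or }\ \lambda\max_i\int_0^t|v_i|^2\ge1\Big\}.$$
The $\bar\Phi_i$ are bounded. So $|\Phi_i|+|\alpha_i|\le C$ up to $\sigma_0$, and no explosion occurs by then. Extend $X_i|_{[0,\sigma_0]}$ to $[0,T]$ by
$$d\hat X_i=\big(u(\hat X_i)+v_i\mathbf 1_{t\le\sigma_0}\big)dt+\sqrt2\,dB_i.$$

**Lemma 3.** *Let $F=\sum_\iota F_\iota$ be a finite sum of bounded nonnegative functionals, each depending on at most three of the $N$ paths. For every integer $k\ge1$,*
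$$\|F(\hat X)\|_{L^k}\le e^8\|F(\bar X)\|_{L^k}+\varepsilon^{12}\sum_\iota\sup F_\iota .$$
*The same holds with $\hat X$ and $\bar X$ exchanged.*

*Proof.* Expand $F^k$. Each resulting product $\Pi$ depends on a set $S$ of at most $3k$ paths. Put
$$L=-\frac1{\sqrt2}\sum_{i\in S}\int_0^{\sigma_0}v_i\cdot dB_i,\qquad Z=e^{L-\langle L\rangle/2},\qquad\mathbb Q=Z\,\mathbb P .$$
Here $\langle L\rangle\le3k/(2\lambda)\le k$. By Girsanov's theorem, the law of $(\hat X_i)_{i\in S}$ under $\mathbb Q$ is that of $(\bar X_i)_{i\in S}$ under $\mathbb P$.

Under either measure, $\log Z$ is a martingale with bracket $\langle L\rangle$, plus or minus $\langle L\rangle/2$. So under either measure the event $|\log Z|>8k$ has probability at most $2e^{-49k\lambda/3}\le\varepsilon^{12k}$. Hence
$$\mathbb E\,\Pi(\hat X)\le e^{8k}\,\mathbb E\,\Pi(\bar X)+\varepsilon^{12k}\sup\Pi,$$
and likewise with the roles exchanged. Sum over the products and take $k$th roots. ∎

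**Proposition 4.** *There is $C_0$ such that, with probability at least $1-N^{-p}$, the paths $\hat X$ satisfy*
$$\sup_t\|P_{r^2}\mu_t\|_\infty<C_0\tag{3.2}$$
*and, in the sparse case, for all $i$ and all blocks $I$,*
$$\sup_tA_{1,i}<C_0\delta^{3/2},\qquad\int_0^TA_{3,i}<C_0\lambda^2,\qquad\int_0^T\mathcal T_i<C_0\delta^2,\tag{3.3}$$
$$\int_IA_{2,i}<C_0\delta|I|,\qquad\operatorname{osc}_IX_i<C_0r.\tag{3.4}$$

*Proof.* Apply Lemma 3 to the corresponding statistics in Lemma 2. For each of them $\sum_\iota\sup F_\iota\le C\varepsilon^{-4}$. The additive error is thus $O(\varepsilon^8)$, which is $O(N^{-2})$ in the sparse case. So the same bounds $\prec$ hold for $\hat X$. Take a union over $i$, over blocks, and over a time grid of mesh $N^{-10}$.

We have $\|P_{r^2}\mu\|_\infty\le C\max_iP_{r^2}\mu(X_i)$. Indeed, a ball of radius $r$ that contains $X_i$ has mass at most $Cr^3P_{r^2}\mu(X_i)$.

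Finally, the drift of $\hat X_i$ is bounded in $L^2(0,T)$. So, with the required probability, its oscillation on each block or grid interval of length $\tau$ is at most $C\sqrt{\tau\log N}$. This proves the oscillation bound. It also extends the pointwise bounds from the grid to all times, since $G_{r^2}$ and $g_1$ have Lipschitz constants $O(N^2)$. ∎

Let $\sigma$ be the minimum of $\sigma_0$ and the first time at which one of the bounds of Proposition 4, computed up to that time, fails. This stopping time is symmetric in the particles.

For a process $Z$ and a family $z=(z_i)$, write
$$[Z(t)]_q=\|\mathbf 1_{t<\sigma}Z(t)\|_{L^q},\qquad|z|_q=\Big(\frac1N\sum_i|z_i|^q\Big)^{1/q}.$$
For $t<\sigma$ and $a\ge r^2/6$, the bound (3.2), Jensen's inequality and duality give
$$\big|(P_af(X_i))_i\big|_q\le C\|f\|_q,\qquad\Big\|P_a\frac1N\sum_jz_j\delta_{X_j}\Big\|_q\le C|z|_q\qquad(1\le q\le\infty).\tag{3.5}$$
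Also, every ball of radius $R\ge r$ has $\mu_t$-mass at most $CR^3$. Hence, by (2.2) and (2.4),
$$\begin{gathered}|u_i(X_i)|\le C(1+A_{2,i}),\qquad|\nabla u_i(X_i)|\le C\Big(\log\frac1r+A_{3,i}\Big),\\ \frac1{N^2}\sum_j|\nabla\Gamma^{\rm far}(X_{ij})|^2\le C\kappa^2.\end{gathered}\tag{3.6}$$

## 4. The vorticity error above scale $r$

We work on $\{t<\sigma\}$. Apply Itô's formula to $\bar\alpha_j\cdot f_s(X_j)$, and note that $\langle\omega_s,f_s\rangle$ is constant. This gives $\omega^N-\omega=\xi+\theta$, where
$$\langle\xi_t,f\rangle=\langle\omega_0^N-\omega_0,f_0\rangle+\frac{\sqrt2}N\sum_j\int_0^t\bar\alpha_j\cdot(dB_j\cdot\nabla)f_s(X_j),\tag{4.1}$$
$$\begin{aligned}\langle\theta_t,f\rangle={}&\frac1N\sum_j(\alpha_j-\bar\alpha_j)\cdot f(X_j)\\&+\frac1N\sum_j\int_0^t\Big[\bar\alpha_j\cdot(v_j\cdot\nabla)f_s(X_j)+\big(\nabla u(\bar X_j)-\nabla u(X_j)\big)\bar\alpha_j\cdot f_s(X_j)\Big]ds.\end{aligned}\tag{4.2}$$
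Both are finite vector measures. With summation over $l$, (4.1) is the mild form of
$$d\xi=\big(\Delta\xi-\partial_l(u^l\xi)+(\nabla u)\xi\big)dt-\frac{\sqrt2}N\sum_j\bar\alpha_j\,(dB_j\cdot\nabla)\delta_{X_j}.\tag{4.3}$$

**Lemma 5.** *Let $\phi\in C_b^\infty$ be deterministic, $b\ge0$ and $0\le n\le2$. Put $F=\nabla^nP_bK^{\rm far}*(\phi\xi_t)$. Then*
$$[F(X_i)]_p+\big[\|F\|_2\big]_2\le C_\phi N^{-1/2}(b+r^2)^{-1/4-n/2}.$$

*Proof.* We first show that, for $q\in\{2,p\}$ and $a\ge r^2/6$,
$$\big[\|P_a(\phi\xi_t)\|_q\big]_q\le CN^{-1/2}a^{-3/4}.\tag{4.4}$$
Use (4.1) componentwise with $f=\phi G_a(x-\cdot)$, and stop the stochastic integral at $\sigma$. Put $a_s=a+t-s$. By (2.5), the bracket of this integral is at most
$$\frac CN\int_0^{t\wedge\sigma}(1+a_s^{-1})\,a_s^{-3/2}\,P_{2a_s}\mu_s(x)\,ds.$$
By (3.5), its $L^{q/2}(dx)$ norm is at most $CN^{-1}a^{-3/2}$. The Burkholder–Davis–Gundy inequality gives (4.4) for this term.

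The initial term is a centred sum of independent variables. By Rosenthal's inequality, its $q$th moment integrated in $x$ is at most
$$C(Na^{3/2})^{-q/2}+C(Na^{3/2})^{1-q}.$$
Since $Na^{3/2}\ge1$, this proves (4.4).

Now put $a'=(a_0+a+b)/2$ and write
$$F=\int_0^\infty P_{a_0}\psi*\nabla^n\operatorname{curl}P_{a'}\big(P_{a'}(\phi\xi_t)\big)\,da.$$
By exchangeability, (3.5) and (4.4), both quantities in the lemma are at most $CN^{-1/2}\int_0^\infty(a')^{-(n+1)/2-3/4}\,da$. ∎

Define
$$E(t)=\|\mathcal E_1(t\wedge\sigma)\|_{L^p},\qquad\Theta(t)=\|P_{a_0}\theta_t\|_1+\|P_{a_0}\theta_t\|_p,\qquad V_i=K^{\rm far}*\xi\,(X_i).$$
For fixed $N$, both $E$ and $[\Theta]_p$ are bounded. Since $p>3$, we have $\|K*g\|_\infty\le C(\|g\|_1+\|g\|_p)$. Together with (2.2) and Lemma 5, this gives
$$|v_i|\le C(\Theta+\delta+A_{2,i})+|V_i|,\qquad[V_i]_p\le C\kappa.\tag{4.5}$$

**Lemma 6.** $[\Theta(t)]_p\le C(E(t)+\delta)$.

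*Proof.* Put $b=a_0+t-s$. By (4.2) and (2.5),
$$|P_{a_0}\theta_t|\le CP_{a_0}\frac1N\sum_j\mathcal E_j\delta_{X_j}+C\int_0^tb^{-1/2}P_{2b}\frac1N\sum_j(|v_j|+\mathcal E_j)\delta_{X_j}\,ds .$$
Insert (4.5), and consider first the term containing $A_{2,j}$. On a block $I$ with left endpoint $s_I$, let $b_I=a_0+t-s_I$. The oscillation bound in (3.4) gives
$$b^{-1/2}G_{2b}(x-X_j(s))\le Cb_I^{-1/2}G_{4b_I}(x-X_j(s_I)).$$
By the other bound in (3.4), this term is at most
$$C\delta\sum_{s_I\le t}|I|\,b_I^{-1/2}P_{4b_I}\mu_{s_I}.$$
Its $L^1$ and $L^p$ norms are at most $C\delta$.

Apply (3.5) to the remaining terms and use exchangeability:
$$[\Theta(t)]_p\le C(E(t)+\delta)+C\int_0^t(t-s)^{-1/2}[\Theta(s)]_p\,ds .$$
Since $E$ is nondecreasing, the singular Gronwall lemma concludes the proof. ∎

## 5. Stretching and the upper bounds

Decompose $\nabla u_i(X_i)-\nabla u(X_i)=S_i^{\rm near}+S_i^{\rm far}+S_i^0$, where
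$$S_i^{\rm near}=\frac1N\sum_{j\ne i}\nabla K^{\rm near}(X_{ij})\alpha_j,\qquad S_i^{\rm far}=\nabla K^{\rm far}*\xi\,(X_i)-\frac1N\nabla K^{\rm far}(0)\bar\alpha_i,$$
$$S_i^0=\nabla K^{\rm far}*\theta\,(X_i)-\frac1N\nabla K^{\rm far}(0)(\alpha_i-\bar\alpha_i)+\nabla(K^{\rm far}*\omega-u)(X_i).$$
The Calderón–Zygmund inequality gives $\|\nabla K*P_{a_0}\theta\|_p\le C\Theta$. We also have (3.5), $\|P_{a_0}\|_{L^p\to L^\infty}\le Cr^{-3/p}$ and $Nr^3\ge1$. With Lemma 6 these yield
$$[S_i^0(t)]_p\le C(E(t)+\delta),\qquad|S_i^0|\le C(r^{-3/p}\Theta+\mathcal E_i+\delta).\tag{5.1}$$

The other two terms must be averaged in time.

**Lemma 7.** *For $*\in\{{\rm near},{\rm far}\}$ and $t\le\sigma$,*
$$\int_0^tS_i^*\Phi_i\,ds=\mathcal N_i^*(t)+\mathcal R_i^*(t),$$
*where $\mathcal N_i^*$ is a martingale. The near terms obey the deterministic bounds*
$$\langle\mathcal N_i^{\rm near}\rangle_\sigma\le C\delta^2,\qquad|\mathcal R_i^{\rm near}(t)|\le Ct\delta+o(\delta).$$
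*The far terms satisfy, for $t\le T$,*
$$\Big\|\sup_{s\le\sigma}|\mathcal N_i^{\rm far}|\Big\|_{L^p}\le C\kappa,\qquad\Big\|\sup_{s\le t\wedge\sigma}|\mathcal R_i^{\rm far}|\Big\|_{L^p}\le\min\big(Ct\delta+o(\delta),\,CN^{-1/3}\big).$$

*Proof.* In each case we find a process $\Psi$ with $d\Psi=-S_i^*\,dt+R\,dt+dM$. Since $\Phi_i$ has finite variation, the decomposition then holds with
$$\mathcal N_i^*=\int_0^t(dM)\Phi_i,\qquad\mathcal R_i^*=\Psi(0)-\Psi(t)\Phi_i(t)+\int_0^t(\Psi\dot\Phi_i+R\Phi_i)\,ds.$$

*Near part.* Take $\Psi=\frac1N\sum_{j\ne i}\Gamma^{\rm near}(X_{ij})\alpha_j$. Itô's formula and (2.3) give the required identity, with
$$dM=\frac{\sqrt2}N\sum_{j\ne i}\big((dB_i-dB_j)\cdot\nabla\big)\Gamma^{\rm near}(X_{ij})\alpha_j,$$
$$R=\frac1N\sum_{j\ne i}\Big[\big((u_i(X_i)-u_j(X_j))\cdot\nabla\big)\Gamma^{\rm near}(X_{ij})\alpha_j+\Gamma^{\rm near}(X_{ij})\dot\alpha_j\Big].$$
By (2.4) and (3.6),
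$$d\langle M\rangle\le CA_{2,i}^2\,dt,\qquad|\Psi|\le CA_{1,i},$$
$$|R|+|\Psi||\dot\Phi_i|\le C\Big(A_{2,i}+A_{1,i}\log\frac1r+\mathcal T_i\Big).$$
The near bounds follow from (3.3), (3.4) and $\log(1/r)\le C\log(1/\delta)$.

*Far part.* Let $Y=\Gamma^{\rm far}*\xi$, a smooth random field, and take $\Psi=Y(X_i)$. Apply the Itô–Wentzell formula using (4.3). The cross variation between $Y$ and $X_i$ contributes $-\frac2N\Delta\Gamma^{\rm far}(0)\bar\alpha_i\,dt$. By (2.3) the required identity holds, with
$$dM=\sqrt2\,(dB_i\cdot\nabla)Y(X_i)-\frac{\sqrt2}N\sum_j(dB_j\cdot\nabla)\Gamma^{\rm far}(X_{ij})\bar\alpha_j,$$
$$\begin{aligned}R={}&\Big[P_1\nabla K^{\rm far}*\xi-\partial_l\Gamma^{\rm far}*(u^l\xi)+\Gamma^{\rm far}*((\nabla u)\xi)+(u+v_i)\cdot\nabla Y\Big](X_i)\\&-\frac1NP_1\nabla K^{\rm far}(0)\bar\alpha_i .\end{aligned}$$
Lemma 5, integrated in $b$ where needed, gives
$$[\Psi]_p\le CN^{-1/2},\qquad[S_i^{\rm far}]_p\le C\kappa/r,$$
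$$[\nabla Y(X_i)]_p+[R-v_i\cdot\nabla Y(X_i)]_p\le C\kappa .$$
Now use (3.6), Cauchy–Schwarz and $\int_0^\sigma|v_i|^2\le1/\lambda$. On any deterministic interval of length $\tau$, stopped at $\sigma$, we get
$$\Big\|\int|R|\Big\|_{L^p}\le C\kappa\big(\tau+\sqrt{\tau/\lambda}\big),\qquad\Big\|\Big(\int d\langle M\rangle\Big)^{1/2}\Big\|_{L^p}\le C\kappa\sqrt\tau .\tag{5.2}$$
This bounds $\mathcal N_i^{\rm far}$ and $\int R\Phi_i$.

It also shows that the oscillation of $\Psi$ on an interval of length $r^2$ has $L^p$ norm at most $C\kappa r\le CN^{-1/2}$. Covering $[0,T]$ by such intervals gives
$$\Big\|\sup_{t<\sigma}|\Psi|\Big\|_{L^p}\le Cr^{-2/p}N^{-1/2}.$$
By (3.3) and (3.6), $\int_0^\sigma|\dot\Phi_i|\le C\lambda^2$. So the terms of $\mathcal R_i^{\rm far}$ that contain $\Psi$ have norm at most $C\lambda^2r^{-1/4}N^{-1/2}$. This is $o(\delta)$ because $r\ge\varepsilon$, and it is $O(N^{-1/3})$ because $r\ge N^{-1/3}$. ∎

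### Proof of the upper bounds in Theorem B

**One particle.** Subtract the equations for $(X_i,\Phi_i)$ and $(\bar X_i,\bar\Phi_i)$. For $t\le\sigma$,
$$\mathcal E_i(t)\le C\int_0^t\big(\mathcal E_i+|v_i|+|S_i^0|\big)\,ds+\sum_*\sup_{s\le t}\big(|\mathcal N_i^*|+|\mathcal R_i^*|\big).\tag{5.3}$$
By (3.4), (4.5), (5.1) and Lemmas 6 and 7, we get $E(t)\le C\delta+C\int_0^tE$. Hence
$$E(T)+\sup_t[\Theta(t)]_p\le C\delta.\tag{5.4}$$

**All particles.** Insert the second bound of (5.1) in (5.3) and apply Gronwall's lemma pathwise:
$$\mathcal E_i(\sigma)\le C\Big(\delta+r^{-3/p}\!\int_0^\sigma\!\Theta+\sup|\mathcal N_i^{\rm near}|+\int_0^\sigma\!|V_i|+\sup|\mathcal N_i^{\rm far}|+\sup|\mathcal R_i^{\rm far}|\Big).$$
We take the maximum over $i$ and then the $L^p$ norm.

- The $\Theta$ term contributes at most $C\delta^{1-12/p}\le C\sqrt\delta$, by (2.1).
- The near martingales occur only in the sparse case, and their brackets are at most $C\delta^2$. They contribute at most $C\delta\sqrt{\log N}\le C\delta\sqrt\lambda$.
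- The last three terms contribute at most $CN^{1/p-1/3}\le C\sqrt\delta$.

Likewise, (4.5) and (3.3) show that $\max_i(\int_0^\sigma|v_i|^2)^{1/2}$ has $L^p$ norm at most $C(\delta+N^{1/p-1/3})$. Altogether,
$$\Big\|\max_i\mathcal E_i(\sigma)\Big\|_{L^p}+\Big\|\max_i\Big(\lambda\int_0^\sigma|v_i|^2\Big)^{1/2}\Big\|_{L^p}\le C\gamma .$$
If $\sigma<T$, then either one of these two maxima is at least 1, or the event of Proposition 4 fails. Thus $\mathbb P(\sigma<T)\le C\gamma^p$. Taking $\Omega_N=\{\sigma=T\}$ proves the two pathwise bounds.

**Velocity.** Write
$$u^N-u=(K^{\rm far}*\omega-u)+K^{\rm far}*\xi+K^{\rm far}*\theta+K^{\rm near}*\omega^N.$$
The first three terms are $O(\delta)$ in the required norm. This follows from (2.2), Lemma 5, (5.4) and $\|K*g\|_2\le C\|g\|_{6/5}$. For the last term,
$$\|K^{\rm near}*\omega^N\|_2^2\le\frac C{N^2}\sum_{i,j}(g_2*g_2)(X_{ij}).$$
The diagonal contributes at most $C/(N\varepsilon)$. By Lemma 3 and the boundedness of $\rho_t$, the rest has expectation at most $C\|g_2\|_1^2+C\varepsilon^{11}\le C\delta^2$. This covers $t<T$, and $t=T$ follows by continuity. ∎

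## 6. The lower bound in Theorem B

Assume $\delta\le C(N\varepsilon)^{-1/2}$. In the sparse case this forces $r/\varepsilon\to\infty$. Let $\mathcal N=\mathcal N_1^{\rm near}+\mathcal N_1^{\rm far}$. By (5.1), (5.4) and Lemma 7,
$$\big\|(\Phi_1-\bar\Phi_1-\mathcal N)(t\wedge\sigma)\big\|_{L^2}\le Ct\delta+o(\delta).\tag{6.1}$$
We show that $\mathcal N(t\wedge\sigma)$ has size at least $c\sqrt{t/(N\varepsilon)}$.

With $\hat y=y/|y|$, define
$$\Xi\alpha=\frac12\int_0^\infty P_b\nabla^2K_1\alpha\,db=-\frac1{16\pi}\,\varphi_1*\nabla^2(\hat y\times\alpha).$$
At $y=e_3$ we have $\partial_1^2\hat y=-e_3$ and $\partial_1\partial_3\hat y=-e_1$. So the map $\alpha\mapsto\nabla^2(\hat y\times\alpha)|_{e_3}$ is injective. As $R\to\infty$, $R^2\Xi(Re_3)$ converges to a nonzero multiple of this map. Hence there is a ball $O$ on which $|\Xi(y)\alpha|\ge c|\alpha|$ for all $\alpha$.

By (2.2), in the dense case
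$$\nabla\Gamma^{\rm far}=\varepsilon^{-2}\Xi(\cdot/\varepsilon)+O(1).$$
In the sparse case
$$\nabla\Gamma^{\rm near}=\varepsilon^{-2}\Xi(\cdot/\varepsilon)+O(r^{-2}),\qquad\nabla\Gamma^{\rm far}=O(r^{-2}).$$
Before $\sigma$, the matrices $\Phi_j$ and $\bar\Phi_j$ are bounded and have determinant 1, so their inverses are bounded. Keeping only the noises $B_j$ with $j\ne1$ in Itô's isometry gives
$$\mathbb E|\mathcal N(t\wedge\sigma)|^2\ge c\,\mathbb E\big[\mathbf 1_{\Omega_N}F(\hat X)\big],\qquad F=\frac1{N^2\varepsilon^4}\sum_{j\ne1}\int_0^t\mathbf 1_{\varepsilon O}(X_{1j})\,ds.$$

Since $F\le CU_1$, Lemmas 2 and 3 give $\|F(\hat X)\|_{L^2}\le C/(N\varepsilon)$. So removing $\mathbf 1_{\Omega_N}$ costs $o(1/(N\varepsilon))$. The reverse inequality in Lemma 3 gives
$$\mathbb EF(\hat X)\ge e^{-8}\,\mathbb EF(\bar X)-o(1/(N\varepsilon)).$$
The density of $\bar X_1(s)-\bar X_2(s)$ is bounded and continuous, and equals $\|\rho_s\|_2^2$ at the origin. By tightness, $\|\rho_s\|_2\ge c$. Hence
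$$N\varepsilon\,\mathbb EF(\bar X)\to|O|\int_0^t\|\rho_s\|_2^2\,ds\ge ct.$$

With (6.1) we obtain
$$\liminf_N\sqrt{N\varepsilon}\,\|\mathcal E_1(\sigma)\|_{L^2}\ge c\sqrt t-Ct,$$
which is positive for small $t$. The upper bound (5.4) and the Paley–Zygmund inequality finish the proof. ∎

## 7. Proof of Theorem C

Symbols introduced in this section are local to it. "With high probability" means with probability tending to one.

Because the core is radial, Newton's theorem gives $K_\varepsilon(x)=\chi(|x|/\varepsilon)K(x)$, where $\chi(s)=\int_{|y|\le s}\varphi_1$. Thus $|K_\varepsilon|\le C|x|^{-2}$, $|\nabla K_\varepsilon|\le C|x|^{-3}$, and
$$x\cdot K_\varepsilon(x)\alpha=0.\tag{7.1}$$
So two vortices exert no drift on their mutual distance. We use this to produce many close encounters, and then show that one of them changes a strength.

Put $t_*=N^{-0.98}$, $b=N^{-0.55}$ and $W_i=X_i(0)+\sqrt2B_i$. With high probability all initial distances exceed $1/N$, and the following hold for all $t\le t_*$:

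(a) $|W_i(t)-W_i(0)|\le N^{-0.485}$ for all $i$.

(b) No ball of radius $4b$ contains three of the $W_i(t)$.

(c) Every ball of radius $R\ge b$ contains at most $C(\log N+NR^3)$ of them.

Here (a) is a Gaussian tail bound, and (c) is Lemma 1 with zero drift. For (b), use a time grid of mesh $N^{-1.15}$, within whose intervals all displacements are $o(b)$. The union bound is $CN^{0.17}N^3b^6\to0$.

Fix $\eta\in(0,1)$, to be chosen below. Let $\sigma$ be the minimum of:

- $t_*$;
- the first time at which $\max_i|\alpha_i-h_i|=\eta$;
- the first time at which $\max_i|X_i-W_i|=b$, or two particles collide, or one of (a)–(c) fails.

We show that with high probability $\sigma$ is the second of these times and is less than $t_*$.

Before $\sigma$, each particle has at most one other particle within distance $2b$. The more distant particles contribute at most
$$C\Big(1+\frac{\log N}{Nb^2}\Big)\le N^{0.11}$$
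to $|u_i(X_i)|$, and at most $Cb^{-3}=CN^{1.65}$ to $|\nabla u_i(X_i)|$.

By (7.1), the distance $D=|X_{ij}|$ satisfies
$$dD=(4/D+z)\,dt+2\,d\tilde B,\tag{7.2}$$
where $\tilde B$ is a Brownian motion. We have $|z|\le2N^{0.11}$ whenever no third particle is within $2b$ of $i$ or $j$. In particular this holds when $D\le2b$.

**Step 1: the third alternative is unlikely.** Let $f(D)=f_1(D/b)$, where $f_1$ is smooth and nondecreasing, equals $\log$ on $(0,1]$, and is constant on $[2,\infty)$. Then $2f''+4f'/D\ge2f'^2-Cb^{-2}$. Put $J_t=\int_0^tf'(D)^2\,ds$. By (7.2),
$$f(D_t)-f(D_0)\ge J_t-CN^{0.12}+M_t,\qquad\langle M\rangle=4J.$$
By the exponential martingale inequality, $M_t\ge-J_t/2-12\log N$ for all $t<\sigma$, except with probability $N^{-3}$.

Also $f\le C$ and $f(D_0)\ge-\log N$. So with high probability, for all pairs, $f(D_t)$ stays bounded below and $J_\sigma\le CN^{0.12}$. The first fact excludes collisions. The second gives $\int_0^\sigma D^{-2}\,dt\le CN^{0.12}$.

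By (a) and (c), at most $C\log N$ particles ever come within $2b$ of a given particle. Therefore
$$|X_i-W_i|\le N^{0.11}t_*+CN^{-0.88}\log N<b.$$
It remains to show that $\mathbb P(\sigma=t_*)\to0$.

**Step 2: there are many close encounters.** Let $r_*=L\log N/N$, where the constant $L\ge1$ is fixed in Step 3. Let $d_0=\sqrt{t_*}=N^{-0.49}$.

The number of pairs with initial distance in $[d_0/2,d_0]$ has mean asymptotic to $cN^{0.53}$ and variance $O(N^{0.53})$. The expected number of these pairs that have a third particle initially within $N^{-0.48}$ is $O(N^{0.09})$. So with high probability we can select, at time zero, $\lceil N^{0.52}\rceil$ such pairs with no such third particle. They are necessarily disjoint.

By (a), their distances satisfy (7.2) up to $\sigma$ with $|z|\le2N^{0.11}$. The driving Brownian motions are independent. Continue these distances after $\sigma$ with $z=0$. The total Girsanov cost of removing the drifts $z$ is
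$$O(N^{0.52}N^{0.22}t_*)\to0.$$
So, given the initial data, their joint law is within $o(1)$ in total variation of the law of independent three-dimensional Bessel processes multiplied by 2.

For such a process, the hitting time of $r_*$ has density
$$\frac{r_*}{D_0}\,\frac{D_0-r_*}{\sqrt{8\pi t^3}}\,e^{-(D_0-r_*)^2/(8t)}\ \ge\ \frac{c\,r_*}{d_0t_*}\qquad\text{on }[t_*/2,t_*].$$
Split $[t_*/2,t_*]$ into $2n_1$ equal intervals, where $n_1=\lceil N^{0.005}\rceil$. For the independent processes, the probability that some interval contains no hitting time is at most $2n_1\exp(-cN^{0.005})$.

Thus, outside an event of vanishing probability, $\sigma=t_*$ implies that each of these intervals contains a time at which some pair is at distance $r_*$.

**Step 3: each encounter may change a strength.** For a unit vector $e$,
$$[\nabla K(e)h_j]h_i=-\frac1{4\pi}\big(h_i-3(h_i\cdot e)e\big)\times h_j .$$
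This cannot vanish for all $e$. Indeed, taking $e\perp h_i$ would force $h_j\parallel h_i$, and then an oblique $e$ gives a nonzero value.

All the $h_i$ have length $\|\omega_0\|_1$. By compactness and continuity we can therefore fix $L$ large and $c_1\in(0,\frac14)$ so that the following holds for all small $\eta$ and large $N$. For each pair there are unit vectors $e,e'$, depending measurably on $(h_i,h_j)$, such that
$$e'\cdot\dot\alpha_i\ge\frac{c_1}{Nr_*^3}\qquad\text{whenever }t<\sigma\text{ and }|X_{ij}-r_*e|\le c_1r_*.\tag{7.3}$$
Here we used that $\varepsilon/r_*\le C_1/L$ is small, and that the other particles contribute $O(N^{1.65})=o(1/(Nr_*^3))$.

Put
$$\tau=r_*^2+\frac{3\eta Nr_*^3}{c_1}=r_*^2\Big(1+\frac{3\eta L}{c_1}\log N\Big).$$
Let $s<\sigma$ be a stopping time at which $|X_{ij}|=r_*$. Consider the event that $X_{ij}$

- stays in the shell $r_*/2<|x|<2r_*$ during $[s,s+r_*^2]$, and
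- stays in the ball of (7.3) during $[s+r_*^2,s+\tau]$.

In defining this event, switch off the drift of $X_{ij}$ after $\sigma$ or after it leaves the shell.

Without drift, Brownian scaling and the Markov property show that the event has probability at least $ce^{-C\tau/r_*^2}\ge c'N^{-C'\eta}$, with $C'$ independent of $\eta$. The time integral of the squared drift is at most
$$C\tau\big(N^{-2}r_*^{-4}+N^{0.22}\big)\le C.$$
By Girsanov's theorem and Cauchy–Schwarz, the event has conditional probability at least $cN^{-2C'\eta}$ given $\mathcal F_s$. Fix $\eta$ so small that this exceeds $N^{-0.001}$ for large $N$.

On this event $\sigma\le s+\tau$. Otherwise (7.3) would change $\alpha_i$ by at least $3\eta$, which is impossible before $\sigma$.

**Conclusion.** Let $s_1$ be the first time at which some pair is at distance $r_*$. Let $s_{l+1}$ be the first such time after $s_l+\tau$. By Step 3,
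$$\mathbb P(s_{n_1}<\sigma)\le(1-N^{-0.001})^{n_1-1}\to0.$$
The intervals in Step 2 are longer than $\tau$. So $\sigma=t_*$ implies $s_{n_1}<\sigma$, outside an event of vanishing probability. Hence $\mathbb P(\sigma=t_*)\to0$. This proves Theorem C, and with it Theorem A. ∎

## References

[BM] J. T. Beale, A. Majda, Vortex methods I, II, *Math. Comp.* 39 (1982), 1–27 and 29–52.

[C] A. J. Chorin, Numerical study of slightly viscous flow, *J. Fluid Mech.* 57 (1973).

[CGH] G.-H. Cottet, J. Goodman, T. Y. Hou, Convergence of the grid-free point vortex method for the three-dimensional Euler equations, *SIAM J. Numer. Anal.* 28 (1991).

[EP] R. Esposito, M. Pulvirenti, Three-dimensional stochastic vortex flows, *Math. Methods Appl. Sci.* 11 (1989).

[F1] J. Fontbona, A probabilistic interpretation and stochastic particle approximations of the 3-dimensional Navier–Stokes equations, *Probab. Theory Related Fields* 136 (2006).

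[F2] J. Fontbona, Stochastic vortex method for forced three-dimensional Navier–Stokes equations and pathwise convergence rate, *Ann. Appl. Probab.* 20 (2010), 1761–1800.

[FGP] F. Flandoli, M. Gubinelli, E. Priola, Well-posedness of the transport equation by stochastic perturbation, *Invent. Math.* 180 (2010).

[FHM] N. Fournier, M. Hauray, S. Mischler, Propagation of chaos for the 2D viscous vortex model, *J. Eur. Math. Soc.* 16 (2014).

[FOS] F. Flandoli, C. Olivera, M. Simon, Uniform approximation of 2d Navier–Stokes equation by stochastic interacting particle systems, arXiv:2004.00458.

[GC] F. Giovagnini, D. Crisan, A uniform particle approximation to the Navier–Stokes-alpha models in three dimensions with advection noise, arXiv:2504.12960.

[HR] A. Hammond, F. Rezakhanlou, The kinetic limit of a system of coagulating Brownian particles, *Arch. Ration. Mech. Anal.* 185 (2007).

[JTT] J.-F. Jabir, D. Talay, M. Tomašević, Mean-field limit of a particle approximation of the one-dimensional parabolic–parabolic Keller–Segel model without smoothing, arXiv:1712.07490.

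[JW] P.-E. Jabin, Z. Wang, Quantitative estimates of propagation of chaos for stochastic systems with $W^{-1,\infty}$ kernels, *Invent. Math.* 214 (2018).

[L1] D.-G. Long, Convergence of the random vortex method in two dimensions, *J. Amer. Math. Soc.* 1 (1988), 779–804.

[L2] D.-G. Long, Convergence of the random vortex method in three dimensions, report, escholarship.org/uc/item/1360137t.

[O] H. Osada, Propagation of chaos for the two-dimensional Navier–Stokes equation, *Proc. Japan Acad. Ser. A* 62 (1986).

[P] R. Philipowski, Stochastic interacting particle systems and nonlinear partial differential equations from fluid mechanics, *RIMS Kôkyûroku Bessatsu* B6 (2008), 201–211.

[QQZ] Z. Qian, Y. Qiu, Y. Zhang, Tracking the vortex motion by using Brownian fluid particles, arXiv:2107.11165.
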